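\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\ea}{{\rightarrow}}
\newcommand{\no}{{\uparrow}}

\begin{document}

\begin{center}
{\Large{\bf A Short Proof of the Vertex Operator Formula}}
\vspace{1mm}\\
{\Large{\bf for the Kerov-Kirillov-Reshetikhin Bijection}}\vspace{3mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small A}{\tiny BSTRACT:}
{\small
Kuniba, Okado, Sakamoto, Takagi and Yamada expressed the
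Kerov-Kirillov-Reshetikhin (KKR) bijection of type $A^{(1)}_n$
through the combinatorial $R$ alone.
We give a short proof of their formula.
A rigged configuration is written as a planar array of stacks,
on which the removal of a box is a lattice walk.
Knuth relations among three successive walks give both the
$R$-invariance of the bijection and a formula for the energy function,
and the theorem follows from these two facts.}
\end{quotation}

\section{Introduction}\label{sec:intro}

The string solutions in the Bethe ansatz are labeled by
rigged configurations.
The KKR bijection \cite{KKR,KR} matches these labels with
highest paths, that is, with the highest elements of a tensor product
$B_{\la_1}\ot\cdots\ot B_{\la_N}$ of $A^{(1)}_n$ crystals of
symmetric tensor representations.
It is given by an algorithm that removes boxes one at a time,
and crystals play no part in its definition.

Kuniba, Okado, Sakamoto, Takagi and Yamada \cite{KOSTY} found that the
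path $p$ produced by this algorithm is
\begin{equation}\label{eq:intro}
p=\Phi_1\C_1\Phi_2\C_2\cdots\Phi_n\C_n(p^{(n)}).
\end{equation}
The path $p^{(n)}$ contains a single letter.
The map $\C_a$ converts the riggings of color $a$ into modes in an
affine crystal and puts the factors in normal order, and
$\Phi_a$ carries the result through a vacuum path.
Both maps use only the combinatorial $R$ and its energy function.
The formula is the inverse scattering map of the box-ball system,
and it underlies the tau function solution of that system \cite{KSY}.

The proof of (\ref{eq:intro}) was given by Sakamoto \cite{S1}.
It has two substantial ingredients.
The first is {\em $R$-invariance}: reordering $\la$ changes the
path by the combinatorial $R$.
This is quoted from Kirillov, Schilling and Shimozono
\cite[Lemma 8.5]{KSS}, where it is part of a theory built on
their evacuation theorem.
The second is a formula that reads the energy function off the
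boxes removed by the algorithm.
It is proved in \cite[Sections 6 and 7]{S1} by constructing the
unwinding pairs of Nakayashiki and Yamada \cite{NY} inside the
rigged configuration.
A related identity for general Kirillov-Reshetikhin crystals is in
\cite[Section 4]{S2}.

In this paper we prove (\ref{eq:intro}) without assuming
either ingredient.
Both come from the following dictionary.

\begin{center}
\vspace{1mm}
\begin{tabular}{c|c}
Rigged configuration & Board \\
\hline
string of color $a$ and length $j$ & arrow $\no$ in the stack at $(j,a)$\\
vacancy number minus rigging & number of arrows $\ea$ on top of it\\
removal of a box & walk that follows the top arrows\\
combinatorial $R$ & Knuth relations among walks
\end{tabular}
\vspace{1mm}
\end{center}

\noindent
On the board there are no vacancy numbers to update.
The rule for a step is local, and it is symmetric in length and color.
This reduces $R$-invariance to a statement about three walkers.
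The energy formula then takes one paragraph, on longest increasing
subwords.
From the literature we use only the existence of the KKR bijection and
the standard facts on Knuth equivalence collected in Appendix \ref{app}.

The last part of the argument, Section \ref{sec:proof}, follows the plan of
\cite[Sections 4 and 5]{S1}. The idea of enlarging the
quantum space and emptying it in two orders is Sakamoto's.
Writing riggings as sequences of particles and holes is customary in the
Bethe ansatz, and walkers that read instructions from stacks are familiar
from Diaconis and Fulton \cite{DF}.
To our knowledge, the description of the KKR algorithm by walks and the
arguments of Sections \ref{sec:walk} and \ref{sec:R} are new.
The conjectures of \cite{KOSTY} for other affine types are not
considered here.

Section \ref{sec:A} contains the definitions and the theorem.
Section \ref{sec:walk} introduces the walks and proves the Knuth relations.
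We derive $R$-invariance and the energy formula in Section \ref{sec:R}
and finish the proof in Section \ref{sec:proof}.

\section{Vertex operator formula}\label{sec:A}

\subsection{Rigged configurations}

For a composition $\mu=(\mu_i)$ put $E_j(\mu)=\sum_i\min(j,\mu_i)$.
Let $n\ge0$ and
\begin{equation}\label{eq:rc}
\rc=(\mu^{(0)},(\mu^{(1)},J^{(1)}),\ldots,(\mu^{(n)},J^{(n)})),
\end{equation}
where each $\mu^{(a)}$ is a composition and $J^{(a)}$ is a sequence of
integers with as many entries.
The pair $(\mu^{(a)}_i,J^{(a)}_i)$ is a {\em string} of color $a$,
length $\mu^{(a)}_i$ and rigging $J^{(a)}_i$.
With $\mu^{(n+1)}=\emptyset$, the vacancy numbers are
\begin{equation}\label{eq:vac}
P^{(a)}_j=E_j(\mu^{(a-1)})-2E_j(\mu^{(a)})+E_j(\mu^{(a+1)})
\qquad(1\le a\le n).
\end{equation}
The {\em corigging} of a string $(j,J)$ of color $a$ is $P^{(a)}_j-J$,
and the string is {\em singular} if its corigging is $0$.
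We call $\rc$ a {\em rigged configuration} if all riggings and
coriggings are nonnegative.
The strings of each color are regarded as a multiset, whereas
the parts of the {\em quantum space} $\mu^{(0)}$ are ordered.

\subsection{Crystals}

We identify $B_l$ with the set of weakly increasing words of length $l$
in the letters $1,\ldots,n+1$.
The words with all letters $\ge a$ form the $A^{(1)}_{n+1-a}$ crystal
$B^{\ge a}_l$. We write $a^l$ for the word $a\cdots a\in B_l$.
Knuth equivalence $\equiv$ is the congruence on words generated by
\begin{equation}\label{eq:knuth}
\beta\alpha\gamma\equiv\beta\gamma\alpha\quad(\alpha<\beta\le\gamma),
\qquad
\alpha\gamma\beta\equiv\gamma\alpha\beta\quad(\alpha\le\beta<\gamma).
\end{equation}
Let $L(z)$ be the greatest length of a weakly increasing subword of a
word $z$. It depends only on the Knuth class of $z$.
For $x,\tilde x\in B_l$ and $y,\tilde y\in B_k$, the combinatorial $R$,
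written $\simeq$, and the energy function are given by
\begin{align}
&x\ot y\simeq\tilde y\ot\tilde x
\quad\Longleftrightarrow\quad yx\equiv\tilde x\tilde y,\label{eq:R}\\
&H(x\ot y)=L(yx)-\max(k,l).\label{eq:H}
\end{align}
See Appendix \ref{app}. The same formulas hold for every $B^{\ge a}_l$.
They show that $H\ge0$ and that $H$ is unchanged by $R$.
An element of the affine crystal is a symbol $x[d]$ with a {\em mode}
$d\in\Z$, and on such elements $R$ acts by
\begin{equation}\label{eq:affR}
x[d]\ot y[e]\simeq\tilde y[e-H(x\ot y)]\ot\tilde x[d+H(x\ot y)].
\end{equation}

\subsection{KKR bijection}\label{subsec:kkr}

Let $\ell_0$ be the last part of the quantum space.
One {\em removal} is the following operation.
For $a=1,2,\ldots$ select a shortest singular string of color $a$
among those of length $\ge\ell_{a-1}$, and call its length $\ell_a$.
The first $a\le n+1$ for which there is no such string is the
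{\em letter} of the removal.
Then shorten the last part of the quantum space and all selected strings
by one, discarding those of length $0$.
The shortened strings are given the riggings that make them singular.
All other strings keep their riggings.

Let $\mu^{(0)}=\la=(\la_1,\ldots,\la_N)$.
The letters of the first $\la_N$ removals, written from left to right,
form a word $p_N$.
The next $\la_{N-1}$ removals give $p_{N-1}$, and so on.
The {\em image} of $\rc$ is $p_1\ot\cdots\ot p_N$.
By \cite{KKR,KR,KSS}, each removal yields a rigged configuration again,
and the algorithm is a bijection from the rigged configurations with
quantum space $\la$ to the highest elements of
$B_{\la_1}\ot\cdots\ot B_{\la_N}$.
In particular, if $N\le1$ there is just one rigged configuration,
the one without strings. For $\la=(l)$ its image is $1^l$.

\subsection{Normal ordering}\label{subsec:no}

Given $s=b_1[d_1]\ot\cdots\ot b_m[d_m]$, let $\Ss_m$ be the set of
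elements obtained from $s$ by repeatedly applying (\ref{eq:affR}) to
neighboring factors of different lengths.
For $i=m,\ldots,2$, let $\Ss_{i-1}$ consist of those elements of $\Ss_i$
whose $i$-th mode is largest.
An element of $\Ss_1$ is a {\em normal ordered form} of $s$.
There may be several.

\subsection{\mathversion{bold} Maps $\C_a$ and $\Phi_a$}

For each color, list the strings in an order in which strings of equal
length have weakly increasing riggings.
Fix $1\le a\le n$ and write the strings of color $a$ as
$(\mu_1,J_1),\ldots,(\mu_m,J_m)$.
For $b_i\in B^{\ge a+1}_{\mu_i}$, the map $\C_a$ sends
$b_1\ot\cdots\ot b_m$ to any normal ordered form of
$b_1[d_1]\ot\cdots\ot b_m[d_m]$, where
\begin{equation}\label{eq:di}
d_i=J_i+\sum_{0\le h<i}H(b_h\ot b_i^{(h+1)}),\qquad
b_0=(a+1)^{\max(\mu_1,\ldots,\mu_m)}.
\end{equation}
Here $b_i^{(h)}$ is what $b_i$ becomes when it is moved by $R$ to the
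left of $b_h\ot\cdots\ot b_{i-1}$, and $b_i^{(i)}=b_i$.

Now let $b_1[d_1]\ot\cdots\ot b_m[d_m]$ be any element with
$0\le d_1\le\cdots\le d_m$ and with letters $\ge a+1$. Put
\begin{equation}\label{eq:c}
c=a^{\ot d_1}\ot b_1\ot a^{\ot(d_2-d_1)}\ot b_2\ot\cdots\ot
a^{\ot(d_m-d_{m-1})}\ot b_m,
\end{equation}
where $a^{\ot d}$ stands for $d$ factors $a\in B_1$.
Write $\mu^{(a-1)}=(\la_1,\ldots,\la_N)$ and move all factors of $c$ to the
right by $R$:
\begin{equation}\label{eq:Phi}
c\ot(a^{\la_1}\ot\cdots\ot a^{\la_N})\simeq
(p_1\ot\cdots\ot p_N)\ot c',\qquad p_i\in B^{\ge a}_{\la_i}.
\end{equation}
The value of $\Phi_a$ on the given element is $p_1\ot\cdots\ot p_N$.

\subsection{Main theorem}

For $0\le a\le n$, let $p^{(a)}$ be the image of the truncated rigged
configuration
$(\mu^{(a)},(\mu^{(a+1)},J^{(a+1)}),\ldots,(\mu^{(n)},J^{(n)}))$,
with every letter increased by $a$.
Thus $p^{(0)}$ is the image $p$ of $\rc$, and
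$p^{(n)}=\bigotimes_i\,(n+1)^{\mu^{(n)}_i}$.

\begin{theorem}[\cite{KOSTY,S1}]\label{th:main}
Let $1\le a\le n$. For every choice of the normal ordered form, the modes of
$\C_a(p^{(a)})$ are nonnegative and weakly increasing, and
$\Phi_a\C_a(p^{(a)})=p^{(a-1)}$. Hence
\[
p=\Phi_1\C_1\Phi_2\C_2\cdots\Phi_n\C_n(p^{(n)}).
\]
\end{theorem}

This is the main theorem of \cite[Section 2.6]{KOSTY}, together with the
corollary and the extension from partitions to compositions stated there.

\section{Walks}\label{sec:walk}

\subsection{Boards}

A site $v=(j_v,a_v)\in\Z^2$ lies in column $j_v$ and row $a_v$.
We order sites componentwise and put $\xi=(1,0)$, $\eta=(0,1)$.
A {\em board} has at each site an infinitely deep stack of arrows
$\ea$ and $\no$, with only finitely many $\no$ on the whole board.
A walker at $v$ makes a {\em step} by taking the top arrow off the stack
at $v$ and proceeding as follows.
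\begin{itemize}
\item If it is $\ea$, the walker puts it on the stack at $v-\eta$
and moves east to $v+\xi$.
\item If it is $\no$, the walker puts it on the stack at $v-\xi$
and moves north to $v+\eta$.
\end{itemize}
Reflection in the diagonal exchanges the two rules.
So every argument about steps has a {\em mirror image}.

An arrow $\no$ never leaves its row and never moves east.
Given a board, fix $M$ such that no $\no$ lies in a column $\ge M$.
This remains true after any steps, and a step from a column $\ge M$
does not change the board.
Since only finitely many rows contain $\no$, each walker makes only
finitely many steps from columns $\le M$, however the steps of several
walkers are interleaved.
A {\em walk} is the whole sequence of steps of one walker.
It ends by running east along some row, whose number is the {\em letter}
of the walk.

A board {\em represents} a rigged configuration if, for all $j,a\ge1$,
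the stack at $(j,a)$ has one $\no$ for each string of color $a$ and length
$j$, and the number of arrows $\ea$ on top of this $\no$ is the corigging
of the string.
The other stacks are irrelevant.
The board and the quantum space determine the rigged configuration.

\begin{lemma}\label{le:walk}
Let a board represent $\rc$, and let $\ell_0,\ell_1,\ldots$ be as in
Section \ref{subsec:kkr}.
The walk from $(\ell_0,1)$ leaves row $a$ in column $\ell_a$ and has the
same letter as the removal.
The resulting board represents the rigged configuration left by the removal.
\end{lemma}

\begin{proof}
Put $\ell_a=\infty$ if no string of color $a$ is selected.
The removal lowers $E_j(\mu^{(a)})$ by one exactly when $j\ge\ell_a$.
By (\ref{eq:vac}), the corigging of an unselected string of color $a$ and
length $j$ therefore falls by one if $\ell_{a-1}\le j<\ell_a$, rises by one if
$\ell_a\le j<\ell_{a+1}$, and is unchanged otherwise.

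The top arrow at $(j,a)$ is $\no$ exactly when there is a singular string of
color $a$ and length $j$, and a walker never meets an arrow that it has put
down. So the walker runs along row $a$ from column $\ell_{a-1}$ to column
$\ell_a$.
It takes one $\ea$ off the stack at $(j,a)$ for $\ell_{a-1}\le j<\ell_a$.
While in row $a+1$, it puts one $\ea$ on that stack for
$\ell_a\le j<\ell_{a+1}$.
The $\no$ of the selected string goes to $(\ell_a-1,a)$ and stays on top
there, so it represents the shortened singular string.
\end{proof}

\begin{example}\label{ex:board}
We take the $A^{(1)}_3$ example of \cite{KOSTY}.
The quantum space is $(3,2,1,1,1,1,1)$.
The strings are $(2,0),(2,0),(1,0),(1,1)$ in color 1,
$(2,1),(1,0)$ in color 2, and $(1,0)$ in color 3.
Below are the boards before and after the first walk.
Each stack has its top on the right, and the infinite run of $\ea$ at
its bottom is omitted.
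\[
\begin{array}{c|l|l}
a=3&\no&\\
a=2&\no\,\ea&\no\\
a=1&\no\,\ea\,\no&\no\,\no\\
\hline
&j=1&j=2
\end{array}
\qquad\qquad
\begin{array}{c|l|l}
a=3&\no&\\
a=2&\no\,\no&\\
a=1&\no\,\ea\,\ea&\no\,\no\\
\hline
&j=1&j=2
\end{array}
\]
The walk visits $(1,1),(1,2),(2,2),(2,3),(3,3),\ldots$ and has letter 3.
Continuing, one obtains the image
$111\ot22\ot3\ot1\ot4\ot2\ot3$.
\end{example}

\subsection{Queues}

A {\em queue} $(v_1,\ldots,v_r)$ is a list of walkers on a board.
They walk one after another, beginning with $v_1$.
The {\em outcome} is the final board together with the word formed by
their letters.
Two queues are {\em equivalent}, written $\sim$, if they have the same final
board and Knuth equivalent words.
We use the same symbol for a walker and for its current site.

\begin{lemma}\label{le:early}
Suppose that the top arrow at $v_i$ points to a site $v^+$ with
$v^+\not\ge v_h$ for all $h<i$.
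Then the walker $v_i$ may make this step at once, without changing the outcome.
\end{lemma}

\begin{proof}
Write $v=v_i$. Up to mirror image, the arrow is $\ea$ and $v^+=v+\xi$.
The step involves only the stacks at $v$ and $v-\eta$.
The earlier walkers visit no site $\le v^+$.
Hence they read neither stack and put nothing on the stack at $v-\eta$.
On the stack at $v$ they can only put arrows $\ea$.
As its top arrow is already $\ea$, this commutes with taking that arrow off.
\end{proof}

\subsection{Knuth relations}

The next two lemmas correspond to the two relations (\ref{eq:knuth}).
They hold on every board.

\begin{lemma}\label{le:K1}
Suppose that
\begin{equation}\label{eq:K1}
j_u<j_v\le j_w,\qquad a_w<a_v\le a_u.
\end{equation}
Then $(v,u,w)\sim(v,w,u)$.
In both queues the letters $\alpha,\beta,\gamma$ of $w,v,u$ satisfy
$\alpha<\beta\le\gamma$.
\end{lemma}

\begin{proof}
Let $v$ make one step. Up to mirror image it goes east.
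Then (\ref{eq:K1}) still holds, unless $w$ is in the column that $v$ has just
left. In that case let $w$ step until it leaves this column.
It cannot reach the row of $v$, because $v$ has just put $\ea$ on the site
south of its old position.
So all these steps end in rows lower than those of $v$ and $u$, and
Lemma \ref{le:early} allows them in both queues.
Now (\ref{eq:K1}) holds again.

Repeat this until $j_v\ge M$. Then also $j_w\ge M$.
The remaining walks of $v$ and $w$ do not change the board, and their letters
are $\beta=a_v$ and $\alpha=a_w$. The letter $\gamma$ of $u$ is at least $a_u$.
Thus the final boards agree, and the words are
$\beta\gamma\alpha\equiv\beta\alpha\gamma$.
\end{proof}

By adding a suitable third walker at the end, we get two rules for a
queue $(v,v')$ with letters $\beta,\beta'$:
\begin{align}
j_{v'}<j_v,\;\; a_{v'}\ge a_v\quad&\Longrightarrow\quad\beta'\ge\beta,
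\label{eq:up}\\
j_{v'}\ge j_v,\;\; a_{v'}<a_v\quad&\Longrightarrow\quad\beta'<\beta.
\label{eq:down}
\end{align}

\begin{lemma}\label{le:K2}
Suppose that
\begin{equation}\label{eq:K2}
j_u\le j_v<j_w,\qquad a_w\le a_v<a_u.
\end{equation}
Then $(u,w,v)\sim(w,u,v)$.
\end{lemma}

\begin{proof}
Call a step of one of the three walkers {\em safe} if (\ref{eq:K2}) still
holds after it.
A safe step of $u$ ends west of the column of $w$, a safe step of $w$ ends
south of the row of $u$, and a safe step of $v$ does both.
So Lemma \ref{le:early} allows safe steps in both queues.
Make safe steps from columns $\le M$ as long as there are any.

If now $j_v\ge M$, the walks of $v$ and $w$ do not change the board.
Their letters are $\beta=a_v$ and $\alpha=a_w$, and $u$ has a letter
$\gamma\ge a_u$. The two words are
$\gamma\alpha\beta\equiv\alpha\gamma\beta$, and we are done.

Let $j_v<M$. The step of $v$ is not safe, so $j_w=j_v+1$ or $a_u=a_v+1$.
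If $j_w=j_v+1$, the step of $w$ is not safe either, which means that
$w=v+\xi$ with top arrow $\no$.
Likewise, if $a_u=a_v+1$, then $u=v+\eta$ with top arrow $\ea$.

Suppose that only one of the two equalities holds, say $j_w=j_v+1$ and
$a_u>a_v+1$; the other case is the mirror image.
Let $w$ step north. This puts $\no$ on $v$, so let $v$ step north too.
Lemma \ref{le:early} allows both steps, and (\ref{eq:K2}) holds again.
We then start over, which can happen only finitely often.

It remains to treat the case where both equalities hold.
From here on $u=v+\eta$, $w=v+\xi$ and $t=v+\xi+\eta$ denote fixed sites.
Up to mirror image, the top arrow at $t$ is $\ea$.
Advance the first, second and third walker, in this order, as follows:
\[
\begin{array}{llll}
(u,w,v):\quad&u\mapsto t\mapsto t+\xi,\quad&w\mapsto w+\xi,\quad&
v\mapsto w\mapsto t,\\
(w,u,v):&w\mapsto t\mapsto t+\xi,&u\mapsto t,&
v\mapsto w\mapsto w+\xi.
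\end{array}
\]
Each of these steps follows the current top arrow and is allowed by
Lemma \ref{le:early}.
The effect on the board is the same in both lines.
The stacks at $u,w,t$ lose their top arrows, the stack at $v$ gains $\no$,
and the stacks at $v-\eta$ and $w-\eta$ gain $\ea$.
The queues have become $(t+\xi,w+\xi,t)$ and $(t+\xi,t,w+\xi)$.
These are equivalent by Lemma \ref{le:K1}.
\end{proof}

\section{\mathversion{bold} Combinatorial $R$ and energy}\label{sec:R}

\subsection{\mathversion{bold} $R$-invariance}

Let $\langle j_1,\ldots,j_r\rangle$ denote the queue
$((j_1,1),\ldots,(j_r,1))$.
For such queues, $\sim$ will mean equivalence on every board.
This relation is compatible with concatenation.
Put $[l]=\langle l,l-1,\ldots,1\rangle$, with $[0]$ empty.
By Lemma \ref{le:walk}, $[l]$ removes a part $l$ from the quantum space.
By (\ref{eq:up}), its word is weakly increasing on every board.

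\begin{lemma}\label{le:three}
If $1\le k<l$, then $\langle k,l,l-1\rangle\sim\langle l,k,l-1\rangle$.
\end{lemma}

\begin{proof}
The queues are $(u,w,v)$ and $(w,u,v)$ with $u=(k,1)$, $v=(l-1,1)$ and
$w=(l,1)$.
Lemma \ref{le:early} allows, in both, any step of $u$ that ends in a column
$<l$. Make such steps.
If $u$ leaves row 1, Lemma \ref{le:K2} applies.
Otherwise $u$ arrives at $v$ and finds the top arrow $\ea$.
The queues are then $(v,w,v)$ and $(w,v,v)$, and we continue by
Lemma \ref{le:early}.

Suppose that the top arrow at $w$ is $\ea$.
In the first queue let the first walker make two steps.
In the second let the first two walkers make one step each.
Both queues become $(w+\xi,w,v)$, on the same board.

Suppose that the top arrow at $w$ is $\no$. Put $t=w+\eta$ and advance the
walkers as follows:
\[
\begin{array}{llll}
(v,w,v):\quad&v\mapsto w\mapsto t,\quad&w\text{ stays},\quad&
v\mapsto v+\eta,\\
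(w,v,v):&w\mapsto t,&v\mapsto v+\eta,&v\mapsto w.
\end{array}
\]
In both lines the stacks at $v$ and $w$ lose their top arrows, the stack at
$v-\eta$ gains $\ea$, and the stack at $v-\xi$ gains $\no$.
The resulting queues $(t,w,v+\eta)$ and $(t,v+\eta,w)$ are equivalent by
Lemma \ref{le:K1}.
\end{proof}

\begin{proposition}\label{pr:R}
We have $[k][l]\sim[l][k]$ for all $k,l\ge0$.
Consequently, exchanging two neighboring parts of the quantum space
changes the image by applying $R$ to the two corresponding factors.
The rigged configuration left after both parts are removed is unchanged.
\end{proposition}

\begin{proof}
We use induction on $k+l$ and may assume $1\le k<l$. Then
\begin{align*}
[k][l]&=\langle k\rangle[k-1][l]\sim\langle k\rangle[l][k-1]
=\langle k,l\rangle[l-1][k-1]\\
&\sim\langle l,k\rangle[l-1][k-1]\sim\langle l,k\rangle[k-1][l-1]
=\langle l\rangle[k][l-1]\sim\langle l\rangle[l-1][k]=[l][k].
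\end{align*}
The second $\sim$ is Lemma \ref{le:three}, and the other three are the
induction hypothesis.

For the consequence, note that vacancy numbers do not depend on the order of
the parts. So we may assume that the two parts are the last ones.
If the quantum space $(\ldots,l,k)$ gives the image $\cdots\ot x\ot y$ and
$(\ldots,k,l)$ gives $\cdots\ot\tilde y\ot\tilde x$, then $[k][l]$ has the word
$yx$ and $[l][k]$ has the word $\tilde x\tilde y$.
These words are Knuth equivalent and the final boards agree.
Now use (\ref{eq:R}).
\end{proof}

\subsection{Energy function}

\begin{proposition}\label{pr:H}
Let $\rc$ have quantum space $(\ldots,l,k)$ and image $\cdots\ot x\ot y$.
Then removing the last part $k$ lowers $E_l(\mu^{(1)})$ by
$\min(k,l)-H(x\ot y)$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:walk}, the decrease is the number $r$ of walkers of $[k]$
that leave row 1 in a column $\le l$.
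In view of (\ref{eq:H}), we must show that $L(yx)=k+l-r$.
We prove this for the word $yx$ of $[k][l]$ on any board, by induction on $k$.
The case $k=0$ is clear.

Write $y=\beta y^-$, where $\beta$ is the letter of the first walker.
On the board left by this walker, $[k-1][l]$ has the word $y^-x$.
Let $x'y'$ be the word of $[l][k-1]$ on the same board, where $x'$ has
length $l$ and first letter $\beta'$.
Proposition \ref{pr:R} gives $x'y'\equiv y^-x$.
It therefore suffices to show that $L(\beta x'y')-L(x'y')$ is $0$ if the first
walker leaves row 1 in a column $\le l$, and is $1$ otherwise.

In the first case the walker reaches a site $(j,2)$ with $j\le l$, so
$\beta'<\beta$ by (\ref{eq:down}).
In a weakly increasing subword of $\beta x'y'$, the initial $\beta$ can then be
replaced by the $\beta'$ that follows it. So the difference is $0$.
In the second case the walker reaches a site $(j,1)$ with $j>l$, so
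$\beta\le\beta'$ by (\ref{eq:up}).
If some longest weakly increasing subword of $x'y'$ meets $x'$, we can put
$\beta$ in front of it.
If none does, then $L(x'y')\le k-1$, while $L(\beta x'y')=L(yx)\ge k$.
Either way the difference is $1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

After truncating $\rc$ and shifting the letters, we may assume $a=1$.

\subsection{Modes}

Take the strings of color 1 in any order
$(\mu_1,J_1),\ldots,(\mu_m,J_m)$.
Apply the KKR algorithm to the truncated rigged configuration, with quantum
space $(\mu_1,\ldots,\mu_m)$.
Let $b_1\ot\cdots\ot b_m$ be its image, in the letters $2,\ldots,n+1$.
Let $\nu_i$ be the list of lengths of the strings of color 2 that are left
once the parts $\mu_m,\ldots,\mu_{i+1}$ have been removed. Put
\begin{equation}\label{eq:f}
f_{h,i}=J_h+E_{\mu_h}(\mu_1,\ldots,\mu_i)-E_{\mu_h}(\nu_i)\quad(h\le i),
\qquad
s=b_1[f_{1,1}]\ot\cdots\ot b_m[f_{m,m}].
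\end{equation}
Reordering the first $i$ strings does not change $\nu_i$.
So $f_{h,i}$ is the mode that the $h$-th string has in $s$ after it has been
moved to position $i$.
Proposition \ref{pr:H}, applied to the truncated rigged configuration, gives
\begin{equation}\label{eq:shift}
f_{i,i+1}-f_{i,i}
=\min(\mu_i,\mu_{i+1})-E_{\mu_i}(\nu_{i+1})+E_{\mu_i}(\nu_i)
=H(b_i\ot b_{i+1}).
\end{equation}

\begin{lemma}\label{le:mode}
Exchanging two neighboring strings changes $s$ by applying
(\ref{eq:affR}) to the corresponding factors.
Moreover, $f_{i,i}$ equals the mode $d_i$ in (\ref{eq:di}).
\end{lemma}

\begin{proof}
By Proposition \ref{pr:R}, exchanging strings $i$ and $i+1$ applies $R$ to
$b_i\ot b_{i+1}$. It changes no other $b_h$ and no $\nu_h$ with $h\ne i$.
So the modes of the other strings stay the same.
By (\ref{eq:shift}), the mode of the string that moves to the right rises by
$H(b_i\ot b_{i+1})$.
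Apply this to the reverse exchange. As $H$ is unchanged by $R$, the mode of the
other string falls by the same amount. This is (\ref{eq:affR}).

Now move the $i$-th string to the front.
Its factor becomes $b_i^{(1)}$, with the mode
$f_{i,i}-\sum_{1\le h<i}H(b_h\ot b_i^{(h+1)})$.
A rigged configuration whose quantum space has one part has no strings.
Hence $b_i^{(1)}=2^{\mu_i}$, and by (\ref{eq:f}) its mode is
$J_i+\mu_i=J_i+H(b_0\ot b_i^{(1)})$.
Comparing the two expressions gives $f_{i,i}=d_i$.
\end{proof}

By Lemma \ref{le:mode}, the chosen normal ordered form $\C_1(p^{(1)})$ is the
element $s$ for some order of the strings.
In this order, strings of equal length still have weakly increasing riggings.
We use this order from now on and write $d_i=f_{i,i}$ and $d_0=0$.
We claim that
\begin{equation}\label{eq:max}
f_{h,i}\le d_i\qquad(h\le i).
\end{equation}
For strings of equal length the numbers $f_{h,i}$ differ only by the riggings.
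So we may assume that string $h$ is the last one of its length among the first
$i$. Moving it to position $i$ then exchanges only factors of different lengths
and does not affect the positions beyond $i$.
The result lies in $\Ss_i$ and has the $i$-th mode $f_{h,i}$.
Since $d_i$ is the largest $i$-th mode in $\Ss_i$, the claim follows.

By (\ref{eq:shift}) and (\ref{eq:max}) we have $d_i\le f_{i,i+1}\le d_{i+1}$,
and $d_1=J_1+\mu_1>0$.
This proves the first assertion of Theorem \ref{th:main}.
In particular the path $c$ in (\ref{eq:c}) is defined.

\subsection{Change of quantum space}

\begin{lemma}\label{le:pad}
Let a rigged configuration have quantum space $\kappa$ and image $q$.
With the quantum space $(\kappa,l)$, the same strings form a rigged
configuration with image $q\ot1^l$.
\end{lemma}

\begin{proof}
The new part raises $P^{(1)}_j$ by $\min(j,l)>0$, so no string of color 1 is
singular. The first removal thus has letter 1, changes no string, and replaces
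$l$ by $l-1$. Now use induction on $l$.
\end{proof}

\begin{lemma}\label{le:c}
Let $\kappa$ be the list of the lengths of the factors of $c$.
With the quantum space $\kappa$, the strings of $\rc$ form a rigged
configuration with image $c$.
\end{lemma}

\begin{proof}
Let $c_i$ be the initial segment of $c$ that ends with $b_i$, and let
$\kappa_i$ be the list of the lengths of its factors.
Define $\rc_i$ as follows. Its quantum space is $\kappa_i$.
Its strings of color 1 are $(\mu_1,J_1),\ldots,(\mu_i,J_i)$.
Its strings of higher colors are those left in the truncated rigged
configuration once $\mu_m,\ldots,\mu_{i+1}$ have been removed.
We show by induction that $\rc_i$ is a rigged configuration with image $c_i$.
For $i=0$ everything is empty, and the case $i=m$ is the lemma.

The parts of $\kappa_i$ are $\mu_1,\ldots,\mu_i$ and $d_i$ ones.
Hence in $\rc_i$ we have
\[
P^{(1)}_j=d_i-E_j(\mu_1,\ldots,\mu_i)+E_j(\nu_i),
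\]
and the $h$-th string of color 1 has the corigging $d_i-f_{h,i}$.
The higher colors have the same vacancy numbers as in the truncated algorithm.
By (\ref{eq:max}), $\rc_i$ is a rigged configuration, and its $i$-th string of
color 1 is singular.

Remove the last part $\mu_i$ of $\kappa_i$.
The $i$-th string has the same length as this part and stays singular as both
are shortened. So it can be selected in each of the $\mu_i$ removals.
On the higher colors these removals act exactly as in the truncated algorithm.
They therefore produce $b_i$ and leave the strings of $\rc_{i-1}$, with the
quantum space $\kappa_{i-1}$ followed by $d_i-d_{i-1}$ ones.
By induction and Lemma \ref{le:pad}, the image of $\rc_i$ is
$c_{i-1}\ot1^{\ot(d_i-d_{i-1})}\ot b_i=c_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\la=(\la_1,\ldots,\la_N)$ be the quantum space of $\rc$ and $p$ its image.
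Keep the strings of $\rc$ and use the quantum space $(\kappa,\la)$.
By Lemmas \ref{le:c} and \ref{le:pad}, this is a rigged configuration with
image $c\ot1^{\la_1}\ot\cdots\ot1^{\la_N}$.
With the quantum space $(\la,\kappa)$ instead, Lemma \ref{le:pad} gives the
image $p\ot c'$, where $c'$ contains only the letter 1.
Moving the parts of $\kappa$ through those of $\la$, we obtain from
Proposition \ref{pr:R}
\[
c\ot(1^{\la_1}\ot\cdots\ot1^{\la_N})\simeq p\ot c'.
\]
By (\ref{eq:Phi}), this says that $\Phi_1\C_1(p^{(1)})=p$.
\end{proof}

\appendix
\section{Knuth equivalence and combinatorial $R$}\label{app}

The invariance of $L$ under (\ref{eq:knuth}) is classical; see
\cite[Section 3.1]{F}.
Shimozono \cite{Sh} showed that $x\ot y\simeq\tilde y\ot\tilde x$ holds if and
only if row inserting $x$ into $y$ gives the same tableau as row inserting
$\tilde y$ into $\tilde x$.
The statement in the present convention for tensor products is recalled in
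\cite[Section 2.3]{S2}.
Two words have the same insertion tableau exactly when they are Knuth
equivalent \cite[Section 2.1]{F}, and this gives (\ref{eq:R}).

Let $x_i$ and $y_i$ be the numbers of letters $i$ in $x\in B_l$ and $y\in B_k$.
In \cite[Section 2.2]{KOSTY} the energy function is
\[
H(x\ot y)=\min(k,l)-Q,\qquad
Q=\min_{1\le r\le n+1}\Bigl(\sum_{i<r}x_i+\sum_{i>r}y_i\Bigr).
\]
A longest weakly increasing subword of $yx$ consists, for some $r$, of the
letters $\le r$ of $y$ followed by the letters $\ge r$ of $x$.
Hence $L(yx)=k+l-Q$, which is (\ref{eq:H}).
For an alphabet with a single letter $a$, (\ref{eq:R}) and (\ref{eq:H}) give
$a^l\ot a^k\simeq a^k\ot a^l$ and $H=\min(k,l)$.
This agrees with the convention of \cite{KOSTY} for $A^{(1)}_0$.

\end{document}
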